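\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CM}{\overline{\mathcal M}}
\newcommand{\CS}{\overline{\mathcal S}}
\newcommand{\CU}{\overline{\mathcal U}}
\newcommand{\delbar}{\overline\partial}
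\newcommand{\fa}{\mathfrak a}
\newcommand{\GW}{\operatorname{GW}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Pseudocycles, polyfolds and semipositivity]{Pseudocycles compute polyfold Gromov--Witten invariants exactly in the semipositive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed symplectic manifold is semipositive if and only if the generic curve counts of Ruan--Tian equal its polyfold Gromov--Witten invariants. On any closed symplectic manifold with a generic almost complex structure, and in every genus, equality holds below twice the least area of a holomorphic sphere of negative Chern number, and fails at that area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gromov--Witten invariant of a closed symplectic manifold $(M^{2n},\omega)$ is meant to count holomorphic curves through given cycles. The most direct way to obtain such a number is to perturb the Cauchy--Riemann equation to $\delbar_Ju=\nu$ and to count the solutions with signs. The answer depends only on the homology classes of the cycles if the solutions form a ``pseudocycle'', that is, if their limits fill out a set of codimension at least two.

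Ruan and Tian \cite{RT1,RT2} proved that this is so when $M$ is ``semipositive'', meaning that no $B\in\pi_2(M)$ has $\omega(B)>0$ and $3-n\le c_1(B)<0$; see also \cite{MS}. Without this hypothesis, multiple covers of spheres of negative Chern number produce nodal strata of excess dimension. This defeats the usual proof, but it does not by itself defeat the construction, since most of those nodal curves are not limits of smooth ones.

The polyfold GW-invariants of Hofer--Wysocki--Zehnder \cite{HWZGW} are defined by abstract perturbations and need no hypothesis on $M$. Schmaltz \cite{S} proved that they agree with the pseudocycle invariants for semipositive manifolds in genus zero. Hirschi \cite{H} compared the Ruan--Tian invariants of semipositive manifolds with those defined by global Kuranishi charts. For integral $\omega$, Qin \cite{Q} compared Kuranishi structures with the genus-zero pseudocycles of Cieliebak--Mohnke \cite{CM}, which avoid semipositivity by changing the moduli problem. These results leave open a basic question: \textit{exactly when do the classical counts compute the invariants?}

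We answer it. For an $\omega$-compatible almost complex structure $J$, call a $J$-holomorphic sphere \textbf{negative} if its Chern number is negative. Let $\fa(J)\in(0,\infty]$ be the least area of a negative sphere, with $\fa(J)=\infty$ if there is none.

\begin{mainresult}
Let $(M^{2n},\omega)$ be any closed symplectic manifold and let $J$ be generic.
\begin{enumerate}[leftmargin=*]
\item Suppose that $\omega(A)<2\fa(J)$ and $2g+k\ge3$. For generic small $\nu$, the Ruan--Tian moduli space of class $A$ and genus $g$ with $k$ marked points is a pseudocycle, and its invariants are the polyfold GW-invariants.
\item Suppose that $\fa(J)<\infty$. There is a class $A$ with $\omega(A)=2\fa(J)$ such that, for every $g$ and every $k\ge ng+2n-2$, both conclusions fail for generic $\nu$ in an open set whose closure contains $0$. The moduli space has intersection number $\pm2$ with a null-homologous submanifold that misses its limit set. For $g=0$ this happens for generic $\nu$ in a whole neighborhood of $0$.
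\end{enumerate}
\end{mainresult}

In particular we obtain the equivalence (Theorem~\ref{thm:iff})
\[
M\text{ is semipositive}\quad\Longleftrightarrow\quad
\left\{\begin{array}{c}\textit{generic Ruan--Tian counts equal}\\ \textit{the polyfold GW-invariants}\end{array}\right\}.
\]
Part (1) extends the comparison of \cite{S} to every genus and every manifold, below the stated area. Part (2), which takes most of the work, shows that this bound is optimal on every manifold. Throughout we use the perturbations of \cite{RT2}, which vary with the marked domain. We claim no converse for perturbations that ignore the marked points, whose moduli spaces in the class $A$ may be empty for dimension reasons.

Here is the idea of (2). A bubble doubly covering a sphere of Chern number $c$ can be smoothed only if $4-2c$ real equations hold. The cover and the gluing angle provide five parameters, which the evaluation map does not see. For $c<0$ there are more equations than parameters, so a solution generically determines the gluing angle up to $\pi$. The circle of gluing angles then no longer collapses, and a boundary of codimension one appears.

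In \S\ref{sec:gw} we recall the two definitions, and in \S\ref{sec:comparison} we prove (1). In \S\ref{sec:covers} we find the obstruction to smoothing a doubly covered bubble. In \S\ref{sec:boundary} we use it to prove (2). Finally, in \S\ref{sec:iff} we deduce the characterization of semipositivity.

\section{Gromov--Witten invariants}\label{sec:gw}

Fix $A\in H_2(M;\Z)$ and $g,k$ with $2g+k\ge3$, and put
\[
d:=2c_1(A)+(2n-6)(1-g)+2k.
\]
``Generic'' means ``in a residual set''. ``Small'' means ``in a $C^\infty$-neighborhood of $0$'', which may depend on $J,A,g,k$.

\subsection{The invariants of Ruan--Tian via pseudocycles}

As in \cite[\S2]{RT2} and \cite[\S2.1]{Zi}, fix a finite cover $\CS\to\CM_{g,k}$ by a normal projective variety carrying a universal curve $\CU$, embedded in a projective space $\mathbb P$. We take the cover to be unramified, of degree $\ell$, over the moduli stack of smooth curves. Thus the locus $\cS\subset\CS$ of smooth curves is a manifold. For $g=0$ we take $\CS=\CM_{0,k}$. The fiber over $b$ is written $(\Sigma_b,x_1,\dots,x_k)$.

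An \textbf{inhomogeneous term} on a complex manifold $\cC$ is a smooth family of antilinear maps $T_z\cC\to T_qM$, for $(z,q)\in\cC\times M$. Unless we say otherwise, $\cC=\mathbb P$. Terms given on the fibers over a compact part of $\cS$ extend to $\mathbb P$, so we may modify $\nu$ freely there. Let $\cM(\nu)$ be the space of pairs $(b,u)$, where $b\in\cS$ and $u:\Sigma_b\to M$ is a solution of $\delbar_Ju=\nu(\cdot,u)$ in the class $A$. Put
\[
f:\cM(\nu)\to M^k\times\CS,\qquad (b,u)\mapsto(u(x_1),\dots,u(x_k),b),
\]
and write $ev\times\pi$ for the induced map to $M^k\times\CM_{g,k}$.

Graphs of solutions are pseudoholomorphic. Hence Gromov compactness applies, also to convergent sequences of terms. So does the decay estimate \cite[Lem.~4.7.3]{MS}: for each $\mu<1$, away from the ends of a neck $\rho\le|z|\le1$ of small energy,
\begin{equation}\label{eq:decay}
|z|\,|du(z)|=O\big(|z|^\mu+(\rho/|z|)^\mu\big).
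\end{equation}

A point of the compactification $\CM(\nu)$ consists of a point $b\in\CS$, a solution on the normalization of $\Sigma_b$, called the \textbf{principal part}, and finitely many \textbf{trees}. A tree is a $J$-holomorphic stable map of genus zero that is contracted to a point of $\Sigma_b$. It has two distinguished points if it lies over a node or a marked point, and one otherwise. We call an element of $\CM(\nu)$ \textbf{bad} if one of its trees covers some simple negative sphere with total multiplicity at least two, and \textbf{good} otherwise. A limit of negative spheres has a negative component, so a limit of bad maps is bad.

\begin{proposition}\label{prop:strata}
Let $J$ be generic. For generic $\nu$, the space $\cM(\nu)$ is a transversally cut out oriented $d$-manifold. The image under $f$ of the good nodal maps is covered by countably many smooth maps from manifolds of dimension at most $d-2$.

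There is also a residual set of points $p\in M$ with the following property. If $\cB\subset\cS$ is an embedded closed ball, then for generic $\nu$ all these maps, and $f$ itself, are transverse to $\{p\}\times M^{k-1}\times\cB$ and to its boundary.
\end{proposition}

\begin{proof}
This is the dimension count of \cite[\S3]{RT2}. We repeat it to show that only goodness is used. Replace a tree of class $A'$ with $j$ distinguished points by a simple stable map with the same image and the same values at those points \cite[Prop.~6.1.2]{MS}. For a good map this does not increase the Chern number. For generic $J$ these simple maps therefore form manifolds of dimension at most $2n+2c_1(A')+2j-6$ \cite[Thm.~6.2.6]{MS}.

Stratify $\CS$ by manifolds over which the topological type of $\Sigma_b$ is constant. The term $\nu$ can be varied arbitrarily over any disc in the smooth part of $\Sigma_b$. By unique continuation, the universal space of principal parts is smooth, and $b$ together with the values at finitely many distinct points defines a submersion. By the Sard--Smale theorem, the incidence conditions with the simple trees are transverse for generic $\nu$. If $\Sigma_b$ has $e$ nodes and there are $t$ trees, the resulting manifold has dimension at most $d-2e-2t$.

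The same argument gives the last assertion whenever $p$ is a regular value of the evaluation maps to $M$ of all spaces of simple trees.
\end{proof}

The map $f$ is a \textbf{pseudocycle} if its limit set
\[
\Omega_f:=\bigcap_{K\text{ compact}}\overline{f(\cM(\nu)\setminus K)}
\]
is covered by countably many smooth images of manifolds of dimension at most $d-2$. A compact set covered in this way has covering dimension at most $d-2$, so its \v Cech cohomology vanishes in degrees $d-1$ and $d$. Every class in $H^d(M^k\times\CM_{g,k};\R)$ is then represented by a form $\theta$ vanishing near the image of $\Omega_f$, and
\[
\text{pseudocycle-}\GW_{A,g,k}[\theta]:=\frac1\ell\int_{\cM(\nu)}(ev\times\pi)^*\theta
\]
is independent of the representative. Taking for $\theta$ a Thom form of the constraints gives the signed count of \cite{RT2}.

\subsection{The invariants of Hofer--Wysocki--Zehnder via polyfolds}

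By \cite{HWZGW}, $\delbar_J$ is an oriented sc-Fredholm section, with compact zero set, over the polyfold $\cZ_{A,g,k}$ of stable curves. Level $m$ consists of maps of Sobolev class $m+3$ with exponential weight $\delta_m<2\pi$ at the nodes. For solutions of the equations considered here, Gromov convergence implies convergence in $\cZ_{A,g,k}$. This follows from elliptic regularity and \eqref{eq:decay} with $2\pi\mu>\delta_0$.

We use the following facts from \cite{HWZ3,HWZGW,HWZbook}.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item There are a neighborhood of $\delbar_J^{\,-1}(0)$ and an auxiliary norm such that every $\mathrm{sc}^+$-multisection supported in this neighborhood and of norm less than $1$ has a compact solution set. We call such multisections \textbf{admissible}. If the multisection is also transverse, its solution set is an oriented weighted branched orbifold. The integral of $(ev\times\pi)^*\theta$ over it depends only on $[\theta]$, and is $\text{polyfold-}\GW_{A,g,k}[\theta]$.
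\item An admissible multisection becomes transverse after adding a small generic combination of finitely many symmetrized local sections that span the cokernels. These can be supported in any neighborhood of the compact set of non-transverse solutions.
\item Adding an $\mathrm{sc}^+$-section, possibly depending on finitely many parameters, preserves the sc-Fredholm property. Near a transverse zero, the zero set in a chart is a smooth manifold.
\end{enumerate}

\section{The comparison theorem in arbitrary genus}\label{sec:comparison}

\subsection{Inhomogeneous terms versus abstract perturbations}

A chart of $\cZ_{A,g,k}$ is obtained by adding points to stabilize the domain. We may take the domains in the chart to be the fibers of a holomorphic versal family $\cC\to V$, constructed by plumbing. The total space $\cC$ is smooth.

\begin{lemma}\label{lem:scplus}
An inhomogeneous term on $\cC$, depending smoothly on finitely many parameters, defines an $\mathrm{sc}^+$-section over the chart. Near the center, its auxiliary norm is bounded by a constant times the $C^4$-norm of the term.
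\end{lemma}

\begin{proof}
Away from the nodes the section is a composition operator $H^{m+3}\to H^{m+3}$, which is smooth on each level.

Consider a node with gluing parameter $a=|a|e^{-2\pi i\vartheta}$. Its neck is $[0,R]\times S^1$, where $R=e^{1/|a|}-e$. Coordinates on $\cC$ are
\[
x=e^{-2\pi(s+it)},\qquad y=e^{-2\pi(R+i\vartheta)}/x,
\]
and the remaining moduli, which are smooth functions on the chart. The value of the term on $\partial_s$ is $\bar xF_1+\bar yF_2$. Here $F_1,F_2$ are smooth functions of these coordinates, of the glued map, and, through the trivialization of the bundle, of the glued center of the chart.

Let $\beta$ be the gluing cut-off, equal to $1$ for $s\le-1$ and to $0$ for $s\ge1$. Put
\[
\beta_a=\beta(s-\tfrac R2),\qquad \hat\beta_a=\beta(s-\tfrac R2-2),\qquad \gamma_a=\beta_a^2+(1-\beta_a)^2.
\]
The component of our section on the positive half-cylinder is $(\beta_a/\gamma_a)(\bar xF_1+\bar yF_2)$; the other component is symmetric. Since $\hat\beta_a=1$ on the support of $\beta_a$, we may replace $x,y$ in the arguments of $F_j$ by $\hat\beta_ax,\hat\beta_ay$. We may likewise replace the map glued from $u_\infty+h^\pm$ by
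\[
u_\infty+\beta_ah^++\hat\beta_a(1-\beta_a)\,h^-(s-R,t-\vartheta).
\]
This is an sc-smooth function of $(a,u_\infty,h^\pm)$. Indeed, multiplication by $\beta_a$ is sc-smooth, and so is the shift followed by a compactly supported cut-off centered at $R/2$ \cite[\S2]{HWZsc}.

The four functions $\hat\beta_ax$, $\hat\beta_ay$, $\beta_a\bar x/\gamma_a$, $\beta_a\bar y/\gamma_a$ depend smoothly on $a$ in every Sobolev space of weight $\delta<2\pi$. To see this, subtract their values at $a=0$. Every $a$-derivative of the difference is bounded by $e^{-(2\pi-\delta)R/2}$ times a power of $R$.

Composition with $F_j$ is smooth on each level. Multiplication by the last two of the four functions raises the weight from $\delta_m$ to $\delta_{m+1}$ without loss of derivatives. This proves the $\mathrm{sc}^+$-property, and the same formula gives the bound.
\end{proof}

The lemma applies in particular to terms on a versal family for $\CM_{g,k}$, since these pull back to $\cC$ under the holomorphic map that forgets the added points.

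\subsection{Statement and proof of the comparison theorem}

The last step below, in which the abstract perturbation is kept away from the constraints, is the idea of \cite[Thm.~3.1]{S}.

\begin{theorem}\label{thm:comparison}
Let $J$ be generic, and suppose that $\CM(0)$ contains no bad map. This holds if $\omega(A)<2\fa(J)$. Then for generic small $\nu$ the map $f$ is a pseudocycle, and
\[
\text{\rm pseudocycle-}\GW_{A,g,k}=\text{\rm polyfold-}\GW_{A,g,k}.
\]
\end{theorem}

\begin{proof}
A bad tree has area at least $2\fa(J)$, which gives the first claim. By compactness there are no bad maps for small $\nu$. Proposition~\ref{prop:strata} shows that $f$ is a pseudocycle, and that a given class is represented by a form $\theta$ vanishing near the image of all nodal maps. Thus the elements of $\CM(\nu)$ sent to $\operatorname{supp}\theta$ form a compact set of regular solutions with smooth domains. Let $\cS_\theta\subset\cS$ be its projection.

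The cover $\CS$ may be ramified along the boundary, so $\nu$ need not have smooth branches over $\CM_{g,k}$. We first correct this. Cover $\CS$ by finitely many open sets $O_\alpha$ over which $\CU$ is pulled back from a versal family $\cC_\alpha$. The embedding in $\mathbb P$ extends holomorphically near each point of $\CU|_{O_\alpha}\subset O_\alpha\times\cC_\alpha$. A partition of unity therefore gives
\[
\nu|_{\Sigma_b}=\sum_\alpha\nu_\alpha(b)|_{\Sigma_b},
\]
where $\nu_\alpha$ is a compactly supported smooth map from $O_\alpha$ to the terms on $\cC_\alpha$. It depends linearly and continuously on $\nu$.

Call a function on $\CS$ \textbf{basic} if near every point it is pulled back from a smooth function on an orbifold chart of $\CM_{g,k}$. Smooth functions with compact support in $\cS$ are basic. There are arbitrarily fine basic partitions of unity: pull back a bump function from a small chart, and keep one component of the preimage. Choose a basic partition of unity $\chi_0,\chi_1,\dots$ such that $\chi_0$ is supported in $\cS$ and equals $1$ near $\cS_\theta$, and each other $\chi_j$ is supported close to a point $b_j$. Define $\nu'$ by replacing $\nu_\alpha$ with
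\[
\chi_0\nu_\alpha+\sum_{j\ge1}\chi_j\,\nu_\alpha(b_j).
\]
As the supports shrink, with $\chi_0$ fixed, this converges to $\nu_\alpha$ uniformly in $b$. By compactness, the $\nu'$-solutions sent to $\operatorname{supp}\theta$ then lie over the interior of $\{\chi_0=1\}$, where $\nu'=\nu$.

Near each point of $\CS$, the family $\nu'$ is pulled back from a single term on a versal family. Over a given stable curve, take these terms for all its lifts to $\CS$, weighted by the local degree divided by $\ell$. By Lemma~\ref{lem:scplus} this defines an $\mathrm{sc}^+$-multisection. For small $\nu$ its norm is small near $\delbar_J^{\,-1}(0)$, independently of the partition. Multiplying by an sc-smooth cut-off equal to $1$ near $\delbar_J^{\,-1}(0)$ makes it admissible. This does not change its solutions, because for $0\le s\le1$ all $s\nu'$-solutions lie where the cut-off is $1$.

The multisection is transverse at every solution sent to $\operatorname{supp}\theta$. By (P2) we can make it transverse everywhere without changing it near $(ev\times\pi)^{-1}(\operatorname{supp}\theta)$. There its local branches correspond to the $\ell$ lifts of the domain, each of weight $1/\ell$. Their disjoint union, divided by the isotropy group, is an open subset of $\cM(\nu)$. Both constructions orient this set by deforming the linearization to a complex linear operator. Hence the integral in (P1) is $\ell^{-1}\int_{\cM(\nu)}(ev\times\pi)^*\theta$.
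\end{proof}

\section{Double covers of a negative sphere}\label{sec:covers}

\subsection{Choosing the sphere}

In this section and the next, $J$ is generic and $\fa:=\fa(J)<\infty$. Let $c<0$ be the Chern number of a negative sphere of area $\fa$. Let $\cN$ be the space of all unparametrized spheres of area $\fa$ and Chern number $c$. By minimality of $\fa$, these spheres are simple and cannot degenerate. So $\cN$ is a closed manifold of dimension $2n-6+2c\ge0$. In particular $n\ge4$, and the even number
\[
r:=4-2c\qquad\text{satisfies}\qquad 6\le r\le 2n-2.
\]
For an embedded $C\in\cN$, let $N$ be its normal bundle and $D$ the normal Cauchy--Riemann operator. It is onto, with kernel $K=T_C\cN$. Write $K_q\subset N_q$ for the values of $K$ at $q$, and $D_\varphi$ for the pullback of $D$ by a holomorphic map $\varphi$ to $C$.

\begin{lemma}\label{lem:sphere}
Some $C\in\cN$ is embedded, is disjoint from all other members of $\cN$, and satisfies:
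\begin{enumerate}[label=\rm(\alph*)]
\item nonzero elements of $K$ vanish nowhere;
\item $\ker D_\varphi=\varphi^*K$ for every $\varphi:S^2\to C$ of degree two.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dim\cN\le2n-8$. For generic $J$, double points and critical points occur in codimension at least $2n-4$ \cite{MS,OZ}, so all members are embedded. Intersecting pairs of distinct members form a manifold of dimension $2n-8+4c<\dim\cN$.

Any zeroth order variation of $D$ is induced by a variation of $J$ through compatible structures that agree along $C$ \cite[Lem.~6.1]{W}. If $\xi\ne0$ is in the kernel, such variations change $D\xi$ arbitrarily on a disc where $\xi$ has no zero. By unique continuation, the universal space of tuples $(J,C,q,\R\xi)$ with $D\xi=0$ and $\xi(q)=0$ is therefore smooth. Its projection to $J$ has index
\[
\dim\cN+2+\big(\dim K-(2n-2)\big)-1=\dim\cN+1-r.
\]

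The operator $D_\varphi$ splits into invariant and anti-invariant parts under the deck involution. The invariant part has kernel $\varphi^*K$ and is onto. The anti-invariant part has index $(2n-10+4c)-(2n-6+2c)=-r$. Using variations over an evenly covered disc, we see as before that the tuples $(J,C,\varphi,\R\xi)$, with $\xi\ne0$ anti-invariant and $D_\varphi\xi=0$, form a smooth space. Double covers have four real moduli, so the projection to $J$ has index $\dim\cN+3-r$.

Both indices are less than $\dim\cN$. By the Sard--Smale theorem, applied in every class of negative Chern number, almost every $C$ has the required properties when $J$ is generic.
\end{proof}

Fix such a $C$, and let $P\subset M$ be the union of the members of $\cN$. Near $C$, the set $P$ is a submanifold of codimension $r$, foliated by members of $\cN$. Its normal space at $q\in C$ is $N_q/K_q$.

\subsection{The obstruction}

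Let $p_0\in C$. Consider a genus-zero stable map $\varphi$ of degree two to $C$ with one marked point, sent to $p_0$. Call the component carrying this point the \textbf{top}. There are three types:
\begin{enumerate}[label=(\Roman*)]
\item the top is a double cover;
\item the top has degree one, and a second component of degree one is attached over a point $q\ne p_0$;
\item the top is constant, and two components of degree one are attached to it.
\end{enumerate}
A \textbf{framing} is a coordinate $w$ on the top, with the marked point at $\infty$, chosen up to translations and positive dilations. Framed trees of type (I) form a $5$-manifold $\cQ$, on which the circle acts by rotating $w$. Put $\varphi^-(w):=\varphi(-w)$.

A \textbf{datum} is a pair $\Xi=(\alpha,X)$ in $\cD:=N_{p_0}\oplus C^\infty(C,N)$. It determines the real linear map
\[
L:\C\to N_{p_0},\qquad Lw=w\alpha+\bar wX(p_0).
\]
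A solution of $\delbar_Ju=\widetilde X(z,u)\,d\bar z$ with $u(0)=p_0$ has a datum at $z=0$. For this datum, $L$ and $X$ are the normal parts of $du(0)$ and of $\widetilde X(0,\cdot)|_C$.

\begin{definition}
The datum $\Xi$ is \textbf{matched} along a framed tree $\varphi$ if there is a continuous section $\xi$ of $\varphi^*N$, defined away from $\infty$, such that $D_\varphi\xi=(X\circ\varphi)\,d\bar w$ on the top, $D_\varphi\xi=0$ on the other components, and
\[
\xi(w)=Lw+O(|w|^{1/2})\qquad\text{as }w\to\infty.
\]
\end{definition}

Here $N$ is trivialized near $p_0$; another trivialization changes $Lw$ by $O(1)$.

For $\varphi\in\cQ$, let $H_\varphi$ be the dual of $\operatorname{coker}D_\varphi$. It consists of the smooth $(1,0)$-forms $\eta$ with values in $\varphi^*N^*$ such that $\Re\int\eta\wedge D_\varphi\xi=0$ for all $\xi$. These forms are anti-invariant under the deck involution $\tau$, and $\dim H_\varphi=r$ by (b). Choose a cut-off $\chi$ equal to $1$ near $\infty$, and define the \textbf{obstruction} $o_\varphi:\cD\to H_\varphi^*$ by
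\begin{equation}\label{eq:obstruction}
o_\varphi(\Xi)(\eta):=\Re\int\eta\wedge\big((X\circ\varphi)\,d\bar w-D_\varphi(\chi Lw)\big).
\end{equation}
The terms $X(p_0)\,d\bar w$ cancel near $\infty$. So in the coordinate $\zeta=1/w$ the integrand is $O(1/|\zeta|)$, and so are its derivatives with respect to parameters. Hence $o_\varphi(\Xi)$ is smooth in $\varphi$, $\Xi$, $p_0$ and $C$. It is independent of $\chi$ and of the trivialization.

If $\Xi$ is matched along $\varphi$, then $o_\varphi(\Xi)=0$. Indeed, apply Stokes' theorem to $\eta(\xi-\chi Lw)$ on $|w|\le R$; the boundary term is $O(R^{-1/2})$. Writing $\eta=\eta_\infty\,d\zeta$ at $\zeta=0$, Stokes' theorem also gives, with a universal sign,
\begin{equation}\label{eq:residue}
o_\varphi(\alpha,0)(\eta)=\pm\Re\big(2\pi i\,\eta_\infty(\alpha)\big).
\end{equation}

\begin{lemma}\label{lem:density}
Let $\varphi\in\cQ$, and let $\eta\ne0$ be a smooth anti-invariant $(1,0)$-form with values in $\varphi^*N^*$. On sections $X$ supported in $C\setminus\{p_0\}$, the functional $\Re\int\eta(X\circ\varphi)\wedge d\bar w$ is given by a nonzero density, which is smooth away from the branch points. If $\eta\in H_\varphi$, the density is singular at every branch point other than $p_0$.

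In particular, $o_\varphi$ is already onto when restricted to the data $(0,X)$ with $X$ supported in $C\setminus\{p_0\}$.
\end{lemma}

\begin{proof}
Put $x=w-\tau^*w$, a nonconstant meromorphic function. The density is the pushforward of the invariant form $\frac12\eta\wedge d\bar x$, which proves the first claim.

Over a branch point other than $p_0$, the function $x$ is a local coordinate with $\tau^*x=-x$, and $t=x^2$ is a coordinate on $C$. Write $\eta=h(x)\,dx$, with $h$ even. If $\eta\in H_\varphi$, the similarity principle gives $h=h_0x^{2j}+o(|x|^{2j})$ for some $j\ge0$ and $h_0\ne0$. The leading term of the density is then a nonzero multiple of $h_0t^j/|t|$. This is homogeneous but not a polynomial in $t,\bar t$, so the density is not smooth.
\end{proof}

\subsection{Limits of smooth curves are matched}

Obstructions involving the derivative at a node are familiar for constant components \cite{I,Zi2,ES}, and have an analogue for branched covers in \cite{HT}. Rescaling in the normal direction goes back to Taubes \cite{T}. In our situation the inhomogeneous term along the bubble enters at the same order as the derivative.

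Let $E$ be a finite-dimensional space of terms $Y(w,q)\,d\bar w$ with compact support in $w\in\C$. Consider maps $u_i$ from a disc to $M$ satisfying
\begin{equation}\label{eq:thick}
\delbar_Ju_i=X_i(z,u_i)\,d\bar z+Y_i(w,u_i)\,d\bar w,\qquad w=z/\rho_i.
\end{equation}
Assume that $\rho_i>0$ tends to $0$, that $X_i$ converges in $C^\infty$, and that $Y_i\to0$ in $E$. Assume also that $u_i$ Gromov converges to a map $u$ with $u(0)=p_0$ and a single tree $\varphi$ as above, attached at $0$, whose top is the limit of $u_i(\rho_iw)$. Let $\Xi$ be the datum of $u$ at $0$.

\begin{proposition}\label{prop:limit}
If $E=0$, then $\Xi$ is matched along $\varphi$. If instead $\varphi$ has type {\rm(I)} and taking normal parts along $\varphi$ induces an isomorphism $E\cong H_\varphi^*$, then
\[
Y_i/\rho_i\longrightarrow-o_\varphi(\Xi).
\]
\end{proposition}

The proof uses (b) only for the given $\varphi$. So the proposition also holds for members of $\cN$ near $C$ and covers near a given one of type (I).

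\begin{proof}
We pass to subsequences freely. Implied constants are independent of $i$.

\emph{Step 1: normal coordinates.} Fix a finite point $w_*$ of the top that is not a node. Let $C_i\in\cN$ contain the point of $P$ nearest to $u_i(\rho_iw_*)$, so that $C_i\to C$. On a smaller disc write $u_i=\exp\xi_i$, with $\xi_i$ normal to $C_i$. At $w_*$ the vector $\xi_i$ is orthogonal to $P$.

Use charts on $M$ built from a holomorphic coordinate on $C_i$, a complex frame of its normal bundle, and the exponential map, chosen to converge with $i$. Let $y$ be the normal coordinate. Since $J$ is standard along $y=0$, the normal part of \eqref{eq:thick} reads
\begin{equation}\label{eq:normal}
\partial_{\bar z}y_i=X_i^y+\rho_i^{-1}Y_i^y+B_iy_i,\qquad |B_i|=O(|du_i|).
\end{equation}
The real matrix $B_i$ is smooth in $u_i$ and linear in $du_i$. On each component of the tree, away from its special points, the rescaled operators $\partial_{\bar z}-B_i$ converge to $D_\varphi$.

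\emph{Step 2: the Cauchy transform.} Put $\kappa_\rho(z)=|z|^{1/2}+(\rho/|z|)^{1/2}$. Let $T$ be the Cauchy transform, a right inverse of $\partial_{\bar z}$, on the annulus $R\rho\le|z|\le\delta$. If $|v|\le\kappa_\rho/|z|$, then
\begin{equation}\label{eq:cauchy}
Tv=v_0+O(\kappa_\rho)\qquad\text{for a constant }v_0=O(\delta^{1/2}),
\end{equation}
with absolute implied constants. To see this, write $v=v_1+v_2$ with $|v_1|\le|z|^{-1/2}$ and $|v_2|\le\rho^{1/2}|z|^{-3/2}$, and take $v_0=Tv_1(0)$. Both $Tv_1(z)-Tv_1(0)$ and $Tv_2(z)$ are estimated by the scaling identity
\[
\int_\C|t|^{-3/2}|t-z|^{-1}\,d^2t=\mathrm{const}\cdot|z|^{-1/2}.
\]

\emph{Step 3: the neck at $\infty$.} Take $R$ large and $\delta$ small, with the nodes of the top, the point $w_*$ and the supports of $E$ inside $|w|<R$. Put
\[
\varepsilon_i:=\rho_i+|Y_i|+\sup_{|w|\le R}|\xi_i|.
\]
Then $\varepsilon_i\to0$. On $R\rho_i\le|z|\le\delta$, write $\kappa=\kappa_{\rho_i}$. By \eqref{eq:decay} we have $|du_i|=O(\kappa/|z|)$. Hence $X_i^y(z,u_i)=\beta_i+O(\kappa)$, where $\beta_i$ is its value at $z=\sqrt{\rho_i}$. By \eqref{eq:normal}, the vector $G_i=(y_i-\beta_i\bar z,\ z)$ satisfies
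\[
\partial_{\bar z}G_i=\Lambda_iG_i
\]
for a complex matrix $\Lambda_i=O(\kappa/|z|)$. The constant in this bound does not grow when we increase $R$ and decrease $\delta$. We fix $R$ and $\delta$ so that, by \eqref{eq:cauchy}, the operator $\Phi\mapsto T(\Lambda_i\Phi)$ has norm at most $1/3$ on $C^0$.

The equation $\Phi_i=1+T(\Lambda_i\Phi_i)$ then has a uniformly invertible solution, equal to a constant matrix plus $O(\kappa)$. The function $\Phi_i^{-1}G_i$ is holomorphic. It is $O(\varepsilon_i)$ on the inner circle and $O(1)$ on the outer one. By its Laurent expansion and the maximum principle, it is a bounded multiple of $z$ plus $O(\varepsilon_i+|z|^2)$. Therefore, with $\alpha_i$ bounded,
\begin{equation}\label{eq:neck}
y_i=\alpha_iz+\beta_i\bar z+O(\varepsilon_i+|z|\kappa)\qquad(R\rho_i\le|z|\le\delta/2).
\end{equation}
Letting $i\to\infty$ with $z$ fixed, the error becomes $O(|z|^{3/2})$. Thus $\alpha_iz+\beta_i\bar z\to Lz$.

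\emph{Step 4: the limit.} Let $\sigma=\lim\rho_i/\varepsilon_i$ and $Y=\lim Y_i/\varepsilon_i$. By \eqref{eq:normal}, \eqref{eq:neck} and elliptic estimates, $\xi_i/\varepsilon_i$ converges on each component away from its special points. The limit $\xi$ satisfies $D_\varphi\xi=0$ off the top, and on the top
\[
D_\varphi\xi=(\sigma X\circ\varphi+Y^N)\,d\bar w,\qquad
\xi=\sigma Lw+O(1+\sigma|w|^{1/2}).
\]
Here $Y^N$ is the normal part of $Y$ along $\varphi$.

Consider a neck joining the top to another component. Center $w$ there, and let $\rho_i'$ be its inner radius. On this neck $y_i/\varepsilon_i$ is bounded, and its $\bar w$-derivative is $O(\kappa_{\rho_i'}(w)/|w|)$. By \eqref{eq:cauchy} and a Laurent expansion, it equals a constant plus $O(\kappa_{\rho_i'})$. So $\xi$ is continuous across the nodes, and the supremum in $\varepsilon_i$ is not lost in the necks. Hence $(\sigma,Y,\xi)\ne0$.

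Suppose that $\sigma=0$. Then $\xi$ is bounded, so it extends over $\infty$, and $Y=0$ by the hypothesis on $E$. Thus $\xi$ is the pullback of a single element of $K$; this follows from (b) in type (I) and from (a) in the other types. But $\xi(w_*)$ is orthogonal to $K_{\varphi(w_*)}$, so (a) gives $\xi=0$, a contradiction.

Therefore $\sigma>0$. If $E=0$, the section $\xi/\sigma$ shows that $\Xi$ is matched. Otherwise, pairing the equation with $H_\varphi$ gives $Y/\sigma=-o_\varphi(\Xi)$. This limit is the same for every subsequence.
\end{proof}

\subsection{A generic matched datum determines the tree}

Let $\cQ^\circ\subset\cQ$ be the open set of covers that are unramified at $\infty$ and have $\eta_\infty\ne0$ for some $\eta\in H_\varphi$. We now fix $p_0$ so that $\cQ^\circ$ is nonempty. To do so, take any double cover and any nonzero $\eta$, and place $\infty$ at an unramified point where $\eta$ does not vanish.

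\begin{lemma}\label{lem:unique}
Among the pairs $(\varphi,\Xi)\in\cQ^\circ\times\cD$ with $o_\varphi(\Xi)=0$, those with the following properties are dense:
\begin{enumerate}[label=\rm(\roman*)]
\item $L:\C\to N_{p_0}/K_{p_0}$ is injective;
\item the only zeros of $\psi\mapsto o_\psi(\Xi)$ on $\cQ$ are $\varphi$ and $\varphi^-$, and $\Xi$ is not matched along any tree of type {\rm(II)} or {\rm(III)};
\item the derivative of $\psi\mapsto o_\psi(\Xi)$ at $\varphi$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\varphi\in\cQ^\circ$. We first show that (i) and (ii) hold for generic $\Xi\in\ker o_\varphi$. By Lemma~\ref{lem:density}, $L$ can be prescribed arbitrarily on this kernel, so (i) is generic.

We will use the following consequence of Sard's theorem. Suppose a section of a bundle of rank $r$, over a manifold of dimension less than $r$, depends linearly on $\Xi$, and surjectively at each point. Then it has no zero for generic $\Xi$.

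\emph{Covers $\psi$ with a different branch set.} These form a $5$-manifold and $r>5$, so it suffices that $o_\psi$ be onto on $\ker o_\varphi$. Otherwise $o_\psi(\cdot)(\eta')=o_\varphi(\cdot)(\eta)$ for some $\eta\in H_\varphi$ and some nonzero $\eta'\in H_\psi$. One branch point of $\varphi$ is not a branch point of $\psi$, and it differs from $p_0$. Comparing densities there gives $\eta=0$, by Lemma~\ref{lem:density}. The same lemma then gives $\eta'=0$, a contradiction.

\emph{Covers with the same branch set.} These are the rotations of $\varphi$, because $\tau$ exchanges the two preimages of $p_0$. Rotating $\varphi$ amounts to replacing $\Xi$ by
\[
(e^{i\vartheta}\alpha,e^{-i\vartheta}X)=\cos\vartheta\cdot\Xi+\sin\vartheta\cdot(i\alpha,-iX).
\]
So it suffices that $o_\varphi(i\alpha,-iX)$ not vanish identically on $\ker o_\varphi$. If it did, then for each $\eta\in H_\varphi$ there would be $\eta'\in H_\varphi$ with
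\[
o_\varphi(i\alpha,-iX)(\eta)=o_\varphi(\alpha,X)(\eta')\qquad\text{for all }(\alpha,X).
\]
Lemma~\ref{lem:density} gives $\eta'=-i\eta$, whereas \eqref{eq:residue} gives $\eta'_\infty=i\eta_\infty$. Hence $\eta_\infty=0$ for all $\eta$, contradicting $\varphi\in\cQ^\circ$.

\emph{Type {\rm(II)}.} These framed trees form a $3$-manifold. Identify the top with $C$. As $D:W^{1,3/2}\to L^{3/2}$ is onto, we can solve $D\xi=X\,d\bar w$ on $C\setminus\{p_0\}$ with $\xi-\chi Lw\in W^{1,3/2}$. This solution is unique modulo $K$. By elliptic regularity, a section that matches $\Xi$ differs from it on the top by an element of $K$. So matching forces the vanishing of
\[
s(\Xi):=[\xi(q)]\in N_q/K_q.
\]
We show that $s$ is onto on $\ker o_\varphi$. Suppose that $\lambda\circ s=o_\varphi(\cdot)(\eta)$ for a functional $\lambda$. Test this on the data $(0,X)$ with $X\,d\bar w=D\xi$, where $\xi$ is supported in $C\setminus\{p_0,q\}$. Elliptic regularity shows that the density of $\eta$ is smooth on this set. The set contains a branch point of $\varphi$, so $\eta=0$. Allowing arbitrary values $\xi(q)$ now gives $\lambda=0$.

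\emph{Type {\rm(III)}.} On the top, $\xi-Lw$ is holomorphic of sublinear growth, hence constant. At the two nodes $w_1\ne w_2$ we have $\xi(w_j)\in K_{p_0}$. Then $L(w_1-w_2)\in K_{p_0}$, which (i) excludes.

It remains to obtain (iii). In a given open set of pairs, the nullity of $\partial_\psi o$ takes its minimum on a nonempty open subset. Choose $(\varphi,\Xi)$ in this subset satisfying (i) and (ii). Choose a finite-dimensional subspace $\cD'\subset\cD$ containing $\Xi$ on which $o_\varphi$ is onto. Near $(\varphi,\Xi)$, the zeros of $o$ in $\cQ\times\cD'$ form a manifold whose projection to $\cD'$ has constant rank. Its fibers have dimension equal to the nullity. The fiber over $\Xi$ is finite by (ii), so the nullity is zero.
\end{proof}

\section{The boundary of the Ruan--Tian moduli space}\label{sec:boundary}

We now take $A=2[C]$ and $k\ge ng+2n-2$. Put
\[
m:=2ng+2r-7.
\]
Since $r\le2n-2$ and $n\ge4$, we have $m\le\dim\cS$ and $r\le2k-6$.

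\subsection{The obstruction must vanish somewhere}

\begin{lemma}\label{lem:constant}
Let $g=0$ and let $\nu$ be small. For each $(b,q)\in\CM_{0,k}\times M$ there is exactly one stable solution $u^{b,q}$ of class $0$ over $b$ sending $x_1$ to $q$. It has no trees and depends continuously on $(b,q)$. Its linearized operator is injective on sections vanishing at $x_1$.
\end{lemma}

\begin{proof}
There are no trees because the energy is small. For $\nu=0$ the solutions are the constant maps. They form a compact, transversally cut out subset of $\cZ_{0,0,k}$. The map $(b,q)$ is a diffeomorphism from it to $\CM_{0,k}\times M$, where we use the exponential gluing profile. By Lemma~\ref{lem:scplus}, (P3) and compactness, these properties persist for small $s$ along any smooth path $\nu_s$ with $\nu_0=0$, and they imply the assertions. If the lemma failed for a sequence $\nu_i\to0$, a rapidly converging subsequence would lie on such a path, which is a contradiction.
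\end{proof}

\begin{definition}
A \textbf{wall point} of $\nu$ consists of:
\begin{itemize}[leftmargin=*]
\item a curve $b_0\in\cS$ without automorphisms, and a solution $u_0$ of class $0$ on $\Sigma_{b_0}$;
\item an unmarked point $z_0$ with $u_0(z_0)=p_0$, and a holomorphic coordinate centered there;
\item a cover $\varphi\in\cQ^\circ$ with $o_\varphi(\Xi)=0$, where $\Xi$ is the datum of $u_0$ at $z_0$.
\end{itemize}
\end{definition}

In every genus, the constant map $p_0$ gives a wall point of $\nu=0$. In genus zero, wall points are forced by topology.

\begin{proposition}\label{prop:exist}
If $g=0$, every small $\nu$ is a limit of terms having a wall point.
\end{proposition}

\begin{proof}
Fix $\varphi\in\cQ^\circ$. A vector $v\in T_{x_1}\Sigma_b$ defines a datum $\Xi(v)$, given by the normal parts of $w\mapsto du^{b,p_0}(wv)$ and of $\nu(x_1,\cdot)v$ along $C$. The map $v\mapsto o_\varphi(\Xi(v))$ is a continuous real linear bundle map over $\CM_{0,k}$. It goes from the tangent line bundle at $x_1$ to a trivial bundle of rank $r$.

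If this map were everywhere injective, its cokernel would be a bundle of rank $r-2$ with total Stiefel--Whitney class $(1+\psi_1)^{-1}$ modulo $2$. Here $\psi_1$ is the Chern class of the cotangent line. This is impossible, since $\int_{\CM_{0,k}}\psi_1^{k-3}=1$ and $2k-6>r-2$. So $o_\varphi(\Xi(v))=0$ for some $b$ and some $v\ne0$.

Choose $b_0\in\cS$ close to $b$, an unmarked point $z_0$ close to $x_1$, and a coordinate there whose unit vector is close to $v$. The map $q\mapsto u^{b_0,q}(z_0)$ is uniformly close to the identity, so it takes the value $p_0$ at some $q$ close to $p_0$. The datum of this solution is close to $\Xi(v)$, so its obstruction is small. By Lemma~\ref{lem:density} we can cancel it by a small change of $\nu$. The change is taken from a fixed finite-dimensional space of terms supported near a compact subset of $\{x_1\}\times(C\setminus\{p_0\})$. Such terms vanish on the graph of the solution, which therefore remains a solution.
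\end{proof}

At the wall points just found, and for all nearby $\nu$ and $b$, we have:
\begin{itemize}
\item[(U)] a solution of class $0$ on $\Sigma_b$ is determined by its value at $x_1$, and its linearized operator is injective on sections vanishing at $x_1$.
\end{itemize}
For $g=0$ this is Lemma~\ref{lem:constant}. For $g>0$ we work near $\nu=0$. The solutions are then close to constant maps, near which $u\mapsto(\delbar_Ju-\nu,\ u(x_1))$ is an injective immersion.

\subsection{Counting the ends}

\begin{theorem}\label{thm:boundary}
There is an open set of inhomogeneous terms, containing $0$ in its closure and dense in a neighborhood of $0$ if $g=0$, whose generic members have the following property. For some $p\in M$ and some embedded closed $m$-ball $\cB\subset\cS$, the submanifold
\[
\cX=\{p\}\times M^{k-1}\times\partial\cB
\]
is transverse to $f$ and disjoint from $\Omega_f$, and $f(\cM(\nu))\cdot\cX=\pm2$. In particular $f$ is not a pseudocycle, and this count differs from the polyfold GW-invariant, which is zero.
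\end{theorem}

\begin{proof}
Start with a small term having a wall point that satisfies (U). It suffices to find an arbitrarily close term $\nu_*$ such that the conclusion holds for generic $\nu$ near $\nu_*$.

\emph{Step 1: the bad maps.} The symplectic area of a principal part is at least $-O(\|\nu\|_{C^0}^2)$, and the possible total areas of trees form a closed discrete set. So for small $\nu$ the trees of an element of $\CM(\nu)$ have total area at most $2\fa$. A bad map therefore has a single tree, of degree two over a negative sphere of area $\fa$. Its principal part has area zero and small energy, so it has class $0$. Comparing Chern numbers, the sphere belongs to $\cN$.

\emph{Step 2: preparing $\nu$ over $b_0$.} Replace $(\varphi,\Xi)$ by a nearby pair given by Lemma~\ref{lem:unique}. Replace $u_0$ by a nearby smooth map that sends $z_0$ to $p_0$ and has the new normal derivative $L$ there. By (i), $z_0$ is isolated in $u_0^{-1}(P)$. Since $r>2$, general position lets us arrange that
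\[
u_0^{-1}(P)=\{z_0\},
\]
and that $p:=u_0(x_1)$ lies in the residual set of Proposition~\ref{prop:strata}. Note that $p\notin P$.

Change $\nu$ along the graph of $u_0$ so that $u_0$ is again a solution. Then change it along $\{z_0\}\times C$ so that its normal part is the new $X$. The second correction vanishes at $(z_0,p_0)$, because $X(p_0)$ is determined by $L$. So it can be extended to vanish on the graph. Both corrections are arbitrarily small.

\emph{Step 3: the equation of the wall.} On sections vanishing at $x_1$, the linearization at $u_0$ is injective of index $-2ng$. Fix a complement $\Gamma$ of its image consisting of smooth forms. For nearby $b$ and $\nu$, the implicit function theorem gives a unique $u_b$ near $u_0$ with $u_b(x_1)=p$ and, in a local trivialization,
\[
\gamma(b):=\delbar_Ju_b-\nu\in\Gamma.
\]
By (U) and compactness, the solutions of class $0$ sending $x_1$ to $p$ are exactly the $u_b$ with $\gamma(b)=0$.

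Extend $z$ to a holomorphic coordinate on the nearby fibers. Let $h(b,z)\in\R^r$ be the coordinate of $u_b(z)$ normal to $P$. The nearest point of $P$ lies on a member of $\cN$ near $C$. Relative to this pointed sphere, the complex linear part of $du_b(z)$, moved there by parallel transport, and the term $\nu(z,\cdot)$ give a datum $\Xi(b,z)$. Trivializing the families of spaces $\cQ$ and $H_\psi$, we obtain a smooth map
\[
W(b,z,\psi):=\big(\gamma(b),\ h(b,z),\ o_\psi(\Xi(b,z))\big)\in\R^{2ng+2r}=\R^{m+7}.
\]
It vanishes at $(b_0,z_0,\varphi)$. By (i) and (iii), its derivative in the seven variables $(z,\psi)$ is injective there.

Its derivative with respect to $\nu$ is onto. Indeed, varying $\nu$ along the graph produces arbitrary variations of $\gamma$ and of $u_{b_0}(z_0)$. Varying it off the graph, along $\{z_0\}\times C$, changes only the last component, and does so arbitrarily by Lemma~\ref{lem:density}.

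Choose variations $\dot\nu_1,\dots,\dot\nu_m$ whose images complete these seven directions to a basis. Choose an $m$-ball $\cB\subset\cS$ with coordinates $t_j$ centered at $b_0$, and add $s\sum t_j\dot\nu_j$ to $\nu$ near $b_0$. The Jacobian determinant of $W$, with $b$ restricted to $\cB$, is a polynomial in $s$ with nonzero coefficient of $s^m$. Fix a small $s$ at which it does not vanish, and call the resulting term $\nu_*$.

\emph{Step 4: there is at most one nodal limit.} Call a bad map \textbf{accessible} if it sends $x_1$ to $p$ and lies in the closure of $\cM(\nu)$. Consider accessible maps for terms $\nu_i\to\nu_*$, lying over points $b_i\to b_0$. A subsequence converges to a bad map, which by a diagonal argument is a limit of smooth solutions. Since $p\notin P$, the point $x_1$ lies on its principal part. By Step 1 and (U), this part is $u_0$. So the tree is attached at $z_0$ and covers $C$. By Proposition~\ref{prop:limit} and (ii), it is $\varphi$ or $\varphi^-$, and these define the same stable map.

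By (ii) and Step 3, the circle of rotations of $(b_0,z_0,\varphi)$ has a neighborhood, with $b\in\cB$, in which $W$ has exactly two zeros for all $\nu$ near $\nu_*$. They are nondegenerate and are exchanged by $\psi\mapsto\psi^-$. So they define one stable map $\mathbf u_\nu$.

Now shrink $\cB$, and then take $\nu$ close to $\nu_*$. By the first paragraph, every accessible map over $\cB$ lies in this neighborhood. It solves $W=0$ by Proposition~\ref{prop:limit}, and so it equals $\mathbf u_\nu$. Moreover, $\mathbf u_\nu$ lies over the interior of $\cB$.

The submanifold $\{p\}\times M^{k-1}\times\cB$ has codimension $d-1$, because $4c-2ng+m=1$. Let $\nu$ be generic. By Proposition~\ref{prop:strata}, no good nodal map meets this submanifold. Its preimage $\cI\subset\cM(\nu)$ is an oriented $1$-manifold with boundary $f^{-1}(\cX)$. We conclude that $\cX\cap\Omega_f=\emptyset$, and that $\cI\cup\{\mathbf u_\nu\}$ is compact.

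\emph{Step 5: the ends at $\mathbf u_\nu$ add up to $\pm2$.} The map $\mathbf u_\nu$ has no automorphisms, since its bubble is unramified at the node. Take a polyfold chart at $\mathbf u_\nu$ by adding two points to the bubble. The domains have holomorphic coordinates $(b,z,\rho)$, where the added points lie at $z$ and $z+\rho$. The coordinate on the bubble is $w=(\,\cdot-z)/\rho$.

Choose $E$ as in the second case of Proposition~\ref{prop:limit}. Let $\cT$ be the space of solutions near $(\mathbf u_\nu,0)$ of
\[
\delbar_Ju=\nu+Y,\qquad Y\in E,\quad b\in\cB,\quad u(x_1)=p.
\]
With $\rho=0$ fixed, this problem is transverse. On the bubble, the tangential operator is onto and $E$ spans the normal cokernel. The remaining conditions are transverse because $(\gamma,h)$ is a submersion. By Lemma~\ref{lem:scplus} and (P3), we may take $\cT$ to be a manifold $\cT_0\times\{|a|<\epsilon\}$. Here $a$ is the gluing parameter and $\cT_0$ is a ball of nodal solutions.

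The solutions of $\delbar_Jv=Y$ on the parametrized bubble form a manifold of dimension $2n+4c+r=\dim\cN+10$. The double covers of members of $\cN$ form a submanifold of the same dimension, so locally they are all the solutions. Hence $Y=0$ on $\cT_0$, and $\cT_0$ is the quotient of $\{(b,z,\psi):\gamma=h=0\}$ by rotations. It has dimension $r-1$.

Replace the disc of gluing parameters by $[0,\epsilon)\times S^1$. Since $\rho$ is a unit times the plumbing parameter, $\rho/|\rho|$ extends continuously, and we use it as the coordinate on the boundary circle. Apply Proposition~\ref{prop:limit} in the coordinate centered at $z$ and rotated by $\rho/|\rho|$. It shows that
\[
F:=Y/|\rho|
\]
extends continuously to the boundary $\cT_0\times S^1$. There it agrees, up to a bundle isomorphism, with the last component of $W$. So it has exactly two boundary zeros, both nondegenerate, and they differ by a half turn.

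A half turn changes the sign of the datum, and hence of $F$. It preserves the orientation of $\cT_0\times S^1$. The map $-1$ preserves the orientation of $E$, because $\dim E=r$ is even. Thus the two zeros have the same sign. By homotopy invariance of the degree, the zeros of $Y$ on a small generic level $\{|a|=\epsilon'\}$ have signed count $\pm2$, and there are no zeros with $0<|a|\le\epsilon'$ near the edge of $\cT_0$.

Near $\mathbf u_\nu$, the manifold $\cI$ is the zero set of $Y$ on $\cT\setminus\cT_0$. This last space is connected, and on it the determinant line of the constrained problem is $\det T\cT\otimes\det E^*$. So the orientation of $\cI$ agrees with its orientation as a zero set, up to one overall sign. Removing the part with $|a|<\epsilon'$ from $\cI$ leaves a compact oriented $1$-manifold. Counting its boundary gives $f(\cM(\nu))\cdot\cX=\pm2$.

Finally, $\cX$ bounds, so its polyfold invariant is zero. If $f$ were a pseudocycle, a generic perturbation of the bounding manifold would miss $\Omega_f$, and the intersection number would be zero as well.
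\end{proof}

Theorems~\ref{thm:comparison} and~\ref{thm:boundary} together prove the main result.

\section{Semipositivity is necessary and sufficient}\label{sec:iff}

\begin{theorem}\label{thm:iff}
For a closed symplectic manifold $(M,\omega)$ the following are equivalent. In {\rm(2)--(4)} the assertion is made for generic $J$, for all $A$ and $k$ in the stable range, and for generic small $\nu$.
\begin{enumerate}[leftmargin=*]
\item $(M,\omega)$ is semipositive.
\item In every genus, $f$ is a pseudocycle, and the pseudocycle and polyfold GW-invariants are equal.
\item In genus zero, $f$ is a pseudocycle.
\item In genus zero, $f(\cM(\nu))\cdot\cX$ equals the polyfold GW-invariant of $[\cX]$ for every closed oriented submanifold $\cX\subset M^k\times\CM_{0,k}$ of codimension $d$ that is transverse to $f$ and misses $\Omega_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
For generic $J$, every simple sphere has Chern number at least $3-n$. So (1) gives $\fa(J)=\infty$, and (2) follows from Theorem~\ref{thm:comparison}. Clearly (2) implies (3) and (4).

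Suppose that (1) fails. Then some $B\in\pi_2(M)$ has $\omega(B)>0$ and $3-n\le c<0$, where $c=c_1(B)$. In particular $n\ge4$. Gromov's h-principle for isosymplectic embeddings of codimension at least four \cite[Thm.~12.1.1]{EM} represents $B$ by an embedded symplectic sphere. Its formal hypothesis holds because the space of $2$-frames in $\R^{2n}$ is $2$-connected.

The normal bundle of this sphere has rank $n-1$ and degree $c-2$, so it is isomorphic to
\[
\mathcal O(-1)^{\oplus(2-c)}\oplus\mathcal O^{\oplus(n-3+c)}.
\]
By the symplectic neighborhood theorem, some compatible $J_0$ agrees near the sphere with the complex structure of this bundle. The bundle has $H^1=0$, so the sphere is regular and persists for all $J$ near $J_0$. Thus $\fa(J)<\infty$ on a nonempty open set of almost complex structures. For generic $J$ in this set, Theorem~\ref{thm:boundary} shows that (3) and (4) fail.
\end{proof}

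\end{document}
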